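\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2cm]{geometry}

\begin{document}

\begin{center}
{\Large\textbf{Optimal constraints on a freely varying equation of state of particle dark matter with arbitrary dark energy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
In this paper, we constrain the equation of state parameter $w_{dm}(z)$ of dark matter without choosing a functional form for it or for that of late-time dark energy. Dark matter is taken to be a gas of stable particles that interacts with the other components only through gravity. Its masses, momentum distributions and mutual collisions are arbitrary. We derive a necessary and sufficient condition on $w_{dm}(z)$ for such a gas, and use kinetic theory to carry the nucleosynthesis limit on extra radiation forward to the present epoch. From published helium and deuterium results and a conservative lower limit on the dark matter density, we find $0\le w_{dm}(z)<5.4\times10^{-6}(1+z)$ at 95\% C.L., and half of this for a collisionless gas. The present-day limit is about 140 times lower than the one obtained with Chevallier-Polarski-Linder forms for both dark components after {\it Planck}, and about 60 times smaller than the errors of recent constant-$w_{dm}$ fits with zero sound speed to DESI DR2. We show that the coefficients in the bound cannot be reduced. We also find that a small nonzero constant or Chevallier-Polarski-Linder equation of state cannot be produced by the motion of stable particles.\\

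\noindent\textbf{PACS.} 95.35.+d, 95.36.+x, 98.80.Ft

\section{Introduction}
Supernovae, the cosmic microwave background (CMB) and baryon acoustic oscillations (BAO) agree that the expansion of the Universe is accelerating, and that most of its energy resides in dark energy (DE) and dark matter (DM) \cite{SN,Planck,DESI}. The $\Lambda$CDM model assigns to these components the equation of state (EoS) parameters $w_{de}=-1$ and $w_{dm}=0$. The first value has been questioned by the DESI measurements \cite{DESI}, which prefer an evolving DE of the Chevallier-Polarski-Linder (CPL) form \cite{CPL}. A test of the second value should therefore depend as little as possible on a model of DE.

The warmness of DM has mostly been tested by treating it as a fluid \cite{Hu}. In \cite{Muller,Calabrese,XuChang,Thomas}, a constant $w_{dm}$ was fitted to the data. The limits reach about $10^{-3}$ when the sound speed vanishes or is independent of $w_{dm}$, and about $10^{-6}$ when its square is set equal to the constant $w_{dm}$. The authors of \cite{Kopp,Ilic} let $w_{dm}$ vary in eight redshift bins with a cosmological constant, and found it to be much less constrained at late times than near recombination. With DESI DR2 and zero sound speed, constant values of either sign have been reported at about $3\sigma$, depending on the DE model \cite{Li,WangYao}. In \cite{Ajith}, a late transition in $w_{dm}$ was allowed, and the error on its present value grew to a few times $10^{-2}$.

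Other studies start from particles with a specified momentum distribution. The authors of \cite{Picon} assumed a Maxwellian and limited the present velocity dispersion to 54 m/s. In \cite{Lin,Dutta}, limits on extra radiation were applied to hidden DM of a single species. The work closest in method to ours is \cite{Linares}, where such a limit was turned into a bound on the present speed of a collisionless gas whose particles all have the same momentum. These bounds are very strong, but they do not limit the pressure of a general gas. A small population of fast particles can dominate the pressure, and collisions can pass its energy to the slow particles. A similar role of fast tails was noted in \cite{XuYangZhang}, in bounds on the free-streaming distance.

Kumar and Xu \cite{KumarXu} allowed both dark components to evolve, with
\begin{equation}\label{eq:cpl}
w_{dm}=w_{dm0}+w_{dma}(1-a),\qquad w_{de}=w_{de0}+w_{dea}(1-a),
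\end{equation}
where $a=1/(1+z)$. With zero DM sound speed and the priors $w_{dm0},w_{dma}\ge0$, they obtained $w_{dm0}=0.00067^{+0.00011}_{-0.00067}$ (see also \cite{KNY}).

It may be noted that any such limit needs a hypothesis about DM, because of the dark degeneracy \cite{Kunz}. In the $\Lambda$CDM model with cold DM density $\rho_c$, one can choose a constant $C$ and define
\begin{equation}\label{eq:shift}
\rho_{dm}=\rho_c-C,\qquad p_{dm}=C,\qquad \rho_{de}=-p_{de}=\rho_\Lambda+C .
\end{equation}
The total energy-momentum tensor is unchanged, while the present value $w_{dm0}=C/(\rho_{c0}-C)$ can be any positive number. In \cite{KumarXu}, this freedom is removed by the form \eqref{eq:cpl}. In the present work, we replace that form by the hypothesis which a test of warmness is meant to probe, namely that the pressure comes from the motion of stable particles. Our objectives are (i) to find all the functions $w_{dm}(a)$ compatible with this hypothesis, (ii) to obtain the best possible upper bound on them, and (iii) to evaluate the bound with data that do not depend on late-time DE.

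\section{Kinetic Equations}\label{sec:kin}
We work in the Friedmann-Robertson-Walker background with $c=1$, and write $\rho$, $p$ and $w$ for the DM quantities. The DM consists of any number of species $s$ with constant masses $m_s\ge0$. Their distributions $f_s(q,a)\ge0$ in the physical momentum $q$ are isotropic, and may contain delta functions. With $E=\sqrt{m^2+q^2}$ and $\langle X\rangle=\sum_s\int Xf_s\,d^3q$, the energy density, the pressure and the rest mass per comoving volume are
\begin{equation}\label{eq:moments}
\rho=\langle E\rangle,\qquad p=\frac13\left\langle\frac{q^2}{E}\right\rangle,\qquad \mu=a^3\langle m\rangle ,
\end{equation}
where $0<\rho<\infty$. We call the DM a {\it stable gas} on an interval $a_i\le a\le1$ if it has the following two properties there.
\begin{itemize}
\item[(A)] It exchanges no energy with the other components, so that
\begin{equation}\label{eq:cont}
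d(a^3\rho)=-3a^2p\,da .
\end{equation}
\item[(B)] There is no net conversion of rest mass into kinetic energy, that is, $\mu$ does not decrease.
\end{itemize}
Property (A) is also assumed in \cite{KumarXu}. Property (B) allows free streaming, elastic scattering of any strength, radiation and absorption of massless dark particles in collisions, and endothermic reactions. Thus cold, warm, mixed and elastically self-interacting DM are included, in or out of equilibrium. Any dark radiation with which the DM exchanges energy is counted as a part of the gas.

From \eqref{eq:moments}, we have $\rho-3p=\langle m^2/E\rangle$, and hence $0\le w\le1/3$. Since $m\le E$, we have $\langle m^2/E\rangle\le\langle m\rangle$. The Cauchy-Schwarz inequality gives $\langle m\rangle^2\le\langle E\rangle\langle m^2/E\rangle$, which is Taub's inequality \cite{Taub}. Together, these read
\begin{equation}\label{eq:taub}
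a^3\rho\,(1-3w)\;\le\;\mu\;\le\;a^3\rho\,\sqrt{1-3w}.
\end{equation}
The left side is an equality for particles at rest mixed with massless ones. The right side is an equality when all the particles have the same speed.

The unobservable $\mu$ can be eliminated, with the following result. {\it A function $w(a)$ is the EoS parameter of a stable gas if and only if $0\le w\le1/3$ and}
\begin{equation}\label{eq:criterion}
[1-3w(a_1)]\,\exp\left(3\int_{a_1}^{a_2}w\,\frac{da}{a}\right)\le\sqrt{1-3w(a_2)}\qquad\text{\it for all } a_i\le a_1\le a_2\le1 .
\end{equation}

To prove this, we note from \eqref{eq:cont} that the exponential equals $a_1^3\rho(a_1)/[a_2^3\rho(a_2)]$. For a stable gas, we apply the left side of \eqref{eq:taub} at $a_1$, then $\mu(a_1)\le\mu(a_2)$, and then the right side of \eqref{eq:taub} at $a_2$. This gives \eqref{eq:criterion}.

Conversely, let $w$ satisfy the conditions, let $\rho>0$ solve \eqref{eq:cont} with $p=w\rho$, and define
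\[
\mu(a)=\sup_{a_i\le b\le a}\;b^3\rho(b)\,[1-3w(b)] .
\]
This function does not decrease. It obeys the left side of \eqref{eq:taub} by construction and the right side by \eqref{eq:criterion}. When $w(a)=1/3$, it follows that $\mu(a)=0$, and we use massless particles alone. Otherwise, we take one massive species with rest mass density $\mu/a^3$ and the common Lorentz factor
\[
\gamma=\frac{\mu}{a^3\rho\,(1-3w)}\ge1 ,
\]
and we give the energy density $\rho-\gamma\mu/a^3$ to a massless species. This remainder is non-negative by the right side of \eqref{eq:taub}. The mixture has energy density $\rho$ and $\langle m^2/E\rangle=\mu/(\gamma a^3)=\rho(1-3w)$. So its pressure is $w\rho$, and the proof is complete. The converse shows that (A) and (B) imply no further restriction on $w$. It does not assert that every such history arises from some cross section.

We now apply \eqref{eq:criterion} to the usual parametrizations. If $w$ has a constant value in $(0,1/3)$ between $a_1$ and $a_2$, then
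\begin{equation}\label{eq:const}
\ln\frac{a_2}{a_1}\le-\frac{\ln(1-3w)}{6w}=\frac12+O(w).
\end{equation}
For $0<w\le0.01$, this gives $a_2/a_1<1.67$. The fits, in contrast, keep $w$ constant while $a$ grows by a factor of more than a thousand.

Next, let $w$ have the CPL form \eqref{eq:cpl} between $a_1=10^{-3}$ and $a_2=1$, and suppose that $y=3w(a_1)\le0.99$. Since $w$ is linear in $a$ and non-negative, we have $3w(a)\ge y(1-a)$ on this interval. Also, $\int_{a_1}^1(1-a)\,da/a=\ln1000-0.999>5.9$. Thus \eqref{eq:criterion} requires
\[
g(y)\equiv-\ln(1-y)-5.9\,y\ge0 .
\]
But $g$ is convex, with $g(0)=0$ and $g(0.99)<0$. So it is negative on $(0,0.99]$, and $y=0$. Then \eqref{eq:criterion} gives $\int_{a_1}^1w\,da/a\le0$, whence
\begin{equation}\label{eq:nocpl}
w_{dm0}=w_{dma}=0 .
\end{equation}
Therefore, unless DM was essentially radiation at recombination, cold DM is the only stable gas in the CPL family. A test of warmness has to go outside this family.

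\section{Observational constraints}
\subsection{Effects of expansion and collisions on the DM pressure}\label{sec:bound}
Here we find how much pressure can survive from the epoch $a_i$. With $\rho_0=\rho(1)$, we define
\begin{equation}\label{eq:defs}
R=a_i^4\rho(a_i),\qquad \epsilon=\frac{R}{\rho_0},\qquad \kappa=\rho-\frac{\mu}{a^3},
\end{equation}
so that $\kappa\ge0$ is the kinetic energy density. In terms of $\kappa$, the inequalities \eqref{eq:taub} become
\begin{equation}\label{eq:kp}
\kappa\le3p\le\kappa\left(2-\frac{\kappa}{\rho}\right).
\end{equation}
Writing $a^4\kappa=a(a^3\rho-\mu)$ and using \eqref{eq:cont}, we get
\begin{equation}\label{eq:mono}
d(a^4\kappa)=a^3(\kappa-3p)\,da-a\,d\mu\;\le\;-a\,d\mu .
\end{equation}
For a stable gas, $a^4\kappa$ therefore never increases, whatever the collisions do, and $a^4\kappa\le R$.

Further, \eqref{eq:cont} and $0\le p\le\rho/3$ imply that $a^3\rho$ does not increase and $a^4\rho$ does not decrease. Also, $\mu(a)\le\mu(1)\le\rho_0$. Since $\rho=\kappa+\mu/a^3$, the density is enclosed as
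\begin{equation}\label{eq:density}
\max\left(\frac{R}{a^4},\frac{\rho_0}{a^3}\right)\le\rho\le\frac{R}{a^4}+\frac{\rho_0}{a^3}.
\end{equation}
Combining $3p\le2\kappa\le2R/a^4$ with $\rho\ge\rho_0/a^3$, we reach our main inequality. {\it Every stable gas satisfies}
\begin{equation}\label{eq:main}
0\le w(a)\le\frac{2\epsilon}{3a},\qquad a_i\le a\le1 .
\end{equation}
The Friedmann equation has not been used, so this holds for any DE.

For a collisionless gas, the comoving number of particles and the product $aq$ of each particle are conserved. Hence $a^4\langle q\rangle$ is constant, and it is at most $R$ because $q\le E$. Since $3p=\langle qv\rangle$ with the speed $v=q/E$, we find
\begin{equation}\label{eq:free}
w(a)\le\frac{\epsilon\,v_{\max}(a)}{3a}\le\frac{\epsilon}{3a},
\end{equation}
where $v_{\max}(a)\le1$ is any upper limit on the speeds at that epoch.

{\it The coefficients $2/3$ and $1/3$ in \eqref{eq:main} and \eqref{eq:free} cannot be reduced.} To see this, take massive particles at rest together with massless particles of energy density $R'/a^4$. Then $R=R'+a_i\mu$ and $\rho_0=\mu+R'$, so that $x=R'/\rho_0$ lies between $\epsilon-a_i$ and $\epsilon$. Without collisions, $w(1)=x/3$. Now suppose that the massless particles are absorbed at an epoch $a_c$, and that their energy is shared equally among the massive ones. Properties (A) and (B) still hold, and the right side of \eqref{eq:kp} becomes an equality. Thus
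\begin{equation}\label{eq:sharp}
w(1)\to\frac{2x-x^2}{3}\qquad\text{as } a_c\to1 .
\end{equation}
Both bounds are therefore reached up to relative corrections of order $\epsilon+a_i/\epsilon$, which is about $10^{-5}$ for the values below. The massless particles may be replaced by a small ultrarelativistic population of the massive species, so a restriction to one species would not improve the bounds.

Ordinary elastic scattering can give the same doubling of the pressure. If $n$ massive and $n_r$ massless particles per unit volume come quickly to a common temperature $T\ll m$, then $p=(n+n_r)T$ and $\kappa\simeq\frac32nT+3n_rT$. For $n_r\ll n$, this gives $3p\simeq2\kappa$.

Equation \eqref{eq:mono} also covers a failure of (B). Let $d\mu_-\ge0$ be the comoving rest mass lost in an interval $da$ through decays, annihilations or binding, with the products remaining in the gas. The same steps give
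\begin{equation}\label{eq:decay}
w(a)\le\frac{2}{3a}\left[\epsilon+\frac{1}{\rho_0}\int_{a_i}^{a}a'\,d\mu_-(a')\right].
\end{equation}
So the conversion of a mass $\eta\rho_0$ before the redshift $z$ adds at most $\eta/(1+z)$ to the bracket.

\subsection{Constraint method and results}\label{sec:results}
It remains to bound $\epsilon$. We assume the standard thermal history for ordinary matter and neutrinos, and that DE is negligible before recombination. Densities are quoted in units of $3(100\ {\rm km\,s^{-1}Mpc^{-1}})^2/8\pi G$, so that $\rho_0=\Omega_{dm}h^2$. No new fit is performed. The numbers below follow by arithmetic from two inputs.

The first input comes from big bang nucleosynthesis (BBN), which limits any extra energy density \cite{Steigman}. We choose $a_i\simeq2\times10^{-11}$, where the temperature is about 10 MeV. BBN is over by 10 keV, or $a\simeq2.4\times10^{-8}$. One neutrino flavor has the density $\rho_\nu/a^4$, with
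\[
\rho_\nu=\frac78\left(\frac4{11}\right)^{4/3}\times2.473\times10^{-5}=5.62\times10^{-6}.
\]
We raise this to $5.70\times10^{-6}$ to cover the factor $3.044/3$ from the corrections to neutrino decoupling. By \eqref{eq:density}, the DM density, counted in neutrino flavors, obeys
\begin{equation}\label{eq:bbn}
\frac{R}{\rho_\nu}\le\frac{a^4\rho}{\rho_\nu}\le\frac{R}{\rho_\nu}+\frac{a\rho_0}{\rho_\nu}.
\end{equation}
The last term is the negligible amount that cold DM contributes in standard BBN. It stays below $6\times10^{-4}$ for $\rho_0\simeq0.12$. To this accuracy, every stable gas acts throughout BBN as a constant number $\Delta N_\nu=R/\rho_\nu$ of extra flavors, and published limits on $\Delta N_\nu$ apply to it directly.

From the helium and deuterium abundances alone, marginalized over the baryon density, the authors of \cite{Yeh} find $N_\nu=2.941\pm0.092$. With the prior $N_\nu\ge3$, their limit is $\Delta N_\nu<0.151$ at 95.45\% C.L.\ (Table 2 of \cite{Yeh}). We avoid the limits that include the CMB, since a general gas need not behave as free radiation at recombination. Thus
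\begin{equation}\label{eq:R}
R<0.151\times5.70\times10^{-6}<8.61\times10^{-7}.
\end{equation}

The second input is a lower limit on the DM density. Near matter-radiation equality, $a_{eq}\simeq3\times10^{-4}$, the authors of \cite{Ilic} find $a^3\rho=0.1236^{+0.0044}_{-0.0041}$ at 95\% C.L., with the EoS, sound speed and viscosity of DM all free to vary in time. The $\Lambda$CDM value is $0.120\pm0.001$ \cite{Planck}. Neither analysis covers every stable gas, so we adopt the much weaker condition $a_{eq}^3\rho(a_{eq})\ge0.11$. Our limits scale nearly inversely with this number. Then \eqref{eq:density} gives, without the use of a late-time DE model,
\begin{equation}\label{eq:eps}
\rho_0\ge0.11-\frac{R}{a_{eq}}>0.107,\qquad \epsilon<8.1\times10^{-6}.
\end{equation}
Inserting this in \eqref{eq:main} and \eqref{eq:free}, we obtain at 95\% C.L.
\begin{equation}\label{eq:result}
\boxed{\;0\le w_{dm}(z)<
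\begin{cases}
5.4\times10^{-6}\,(1+z)&\text{for any stable gas},\\[2pt]
2.7\times10^{-6}\,(1+z)&\text{for any collisionless gas}.
\end{cases}\;}
\end{equation}
The present-day values are compared with earlier results in Table \ref{tab:results}.

\begin{table}[htb!]\centering\small
\begin{tabular}{llll}
\hline\hline
Reference & DM & DE & $w_{dm}$ today\\ \hline
\cite{KumarXu} & CPL fluid & CPL & $<7.8\times10^{-4}$ (68\%)\\
\cite{Li} & fluid, constant $w_{dm}$ & emergent & $(-9.3\pm3.2)\times10^{-4}$\\
\cite{WangYao} & fluid, constant $w_{dm}$ & modified emergent & $(12.8\pm4.4)\times10^{-4}$\\
\cite{Ajith} & fluid with a transition & $\Lambda$ & $-0.045^{+0.020}_{-0.034}$\\ \hline
\cite{Linares} & collisionless, single momentum & $\Lambda$ & $\lesssim8\times10^{-12}$\\
\cite{Picon} & Maxwellian & $\Lambda$ & $\lesssim10^{-14}$\\ \hline
This work & any stable gas & arbitrary & $<5.4\times10^{-6}$ (95\%)\\
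This work & any collisionless gas & arbitrary & $<2.7\times10^{-6}$ (95\%)\\
\hline\hline
\end{tabular}
\caption{Constraints on the present EoS parameter of DM. The middle entries are converted with $w=v^2/3$ from the extra-radiation limit $v\lesssim4.89\times10^{-6}$ of \cite{Linares} and the limit of 54 m/s of \cite{Picon}. Each holds for one shape of the distribution. Arbitrary DE means any DE that is negligible before recombination.}\label{tab:results}
\end{table}

One may ask whether a full analysis with CMB and BAO data would do much better. Until $a_c$, the extremal gas of Section \ref{sec:bound} is just cold DM plus free radiation, and $a_c$ can be arbitrarily close to 1. For that model, the combination of abundances, CMB and BAO allows $\Delta N_{\rm eff}$ up to $0.107$ at 95\% C.L.\ \cite{Goldstein}. With $\rho_0=0.12$, this corresponds to $x=5.0\times10^{-6}$, and \eqref{eq:sharp} gives $w_{dm0}=3.3\times10^{-6}$. Thus these data allow a stable gas within a factor of about 1.6 of our limit.

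Our bounds also limit the dilution of DM. By \eqref{eq:density}, $a^3\rho$ at recombination, $a_*\simeq1/1090$, exceeds $\rho_0$ by a fraction of at most $\epsilon/a_*<0.9\%$. Equivalently,
\begin{equation}\label{eq:mean}
\frac{1}{\ln(1/a_*)}\int_{a_*}^1w\,\frac{da}{a}\le\frac{\ln(1+\epsilon/a_*)}{3\ln(1/a_*)}<4.2\times10^{-4}.
\end{equation}
This is a third of the central value found in \cite{WangYao}.

Finally, we return to the degeneracy between DM and DE. Let $H(z)$ and $\rho_0$ be given, and let $\tilde\rho_{de}$ and $\tilde w_{de}$ be the DE quantities inferred by assuming cold DM. With $\Delta=\rho-\rho_0/a^3$, the true quantities are $\rho_{de}=\tilde\rho_{de}-\Delta$ and $p_{de}=\tilde w_{de}\tilde\rho_{de}-p$. Hence
\[
\tilde w_{de}-w_{de}=\frac{p-\tilde w_{de}\Delta}{\tilde\rho_{de}-\Delta},\qquad 0\le\Delta\le\frac{R}{a^4},\qquad 0\le p\le\frac{2R}{3a^4}.
\]
Consider the BAO range $z\le2.33$, where $\Delta<1.1\times10^{-4}$. Suppose that $-2\le\tilde w_{de}\le0$ there, and that $\tilde\rho_{de}\ge0.1$, which is about a third of the present DE density. The numerator then lies between $0$ and $8R/(3a^4)$, so that
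\begin{equation}\label{eq:de}
0\le\tilde w_{de}-w_{de}<2.3\times10^{-5}(1+z)^4<3\times10^{-3}.
\end{equation}
At fixed $\Omega_{dm}h^2$, the warmness of stable DM therefore has almost no effect on the EoS of DE, and the effect has the wrong sign to remove a phantom phase. The one freedom left at these redshifts is that $\Omega_{dm}h^2$ may lie up to $0.9\%$ below the value extrapolated from recombination.

\section{Summary and conclusions}
We have constrained the EoS parameter of DM as a free function of time, for any gas of stable particles and any late-time DE. From Table \ref{tab:results}, the limit $w_{dm0}<5.4\times10^{-6}$ is about 140 times lower than the upper end of the $1\sigma$ range in \cite{KumarXu}, and about 60 times smaller than the $1\sigma$ error in \cite{Li}. To our knowledge, it is the first limit that holds at once for all masses, momentum distributions and elastic self-interactions. Its coefficient is optimal, so it can be lowered for this class only by measuring $\epsilon$ better.

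The criterion \eqref{eq:criterion} also bears on the reading of the fluid fits. It shows that the small constant and CPL forms describe no stable gas other than cold DM. If a value $w_{dm0}\simeq10^{-3}$ were confirmed, it could not be attributed to warm relics. By \eqref{eq:decay}, an isolated gas would have had to convert a rest mass of about $0.15\%$ of the present DM density or more into kinetic energy, with earlier conversion requiring proportionally more.

The gain over the fluid fits rests on the particle hypothesis, and \eqref{eq:shift} shows that some hypothesis is unavoidable. We have not tightened the limits for a fluid whose pressure is not kinetic, such as an effective pressure due to a coupling with DE. For such models, the fits in Table \ref{tab:results} remain the relevant constraints. When the momentum distribution is known, the dedicated limits \cite{Picon,Linares} are far stronger than ours. Our result concerns the homogeneous background, and leaves out the motions generated by gravitational collapse. A halo with a one-dimensional velocity dispersion of 300 km/s has $p/\rho\simeq10^{-6}$, so the relic pressure of stable DM is now limited to within a factor of several of the level that gravity itself produces in such halos.

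\begin{thebibliography}{99}\small
\bibitem{SN} A. G. Riess et al., Astron. J. \textbf{116} (1998) 1009; S. Perlmutter et al., Astrophys. J. \textbf{517} (1999) 565.
\bibitem{Planck} N. Aghanim et al. (Planck Collaboration), Astron. Astrophys. \textbf{641} (2020) A6.
\bibitem{DESI} M. Abdul Karim et al. (DESI Collaboration), Phys. Rev. D \textbf{112} (2025) 083515.
\bibitem{CPL} M. Chevallier, D. Polarski, Int. J. Mod. Phys. D \textbf{10} (2001) 213; E. V. Linder, Phys. Rev. Lett. \textbf{90} (2003) 091301.
\bibitem{Hu} W. Hu, Astrophys. J. \textbf{506} (1998) 485.
\bibitem{Muller} C. M. M\"uller, Phys. Rev. D \textbf{71} (2005) 047302.
\bibitem{Calabrese} E. Calabrese et al., Phys. Rev. D \textbf{80} (2009) 063539.
\bibitem{XuChang} L. Xu, Y. Chang, Phys. Rev. D \textbf{88} (2013) 127301.
\bibitem{Thomas} D. B. Thomas, M. Kopp, C. Skordis, Astrophys. J. \textbf{830} (2016) 155.
\bibitem{Kopp} M. Kopp, C. Skordis, D. B. Thomas, S. Ili\'c, Phys. Rev. Lett. \textbf{120} (2018) 221102.
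\bibitem{Ilic} S. Ili\'c, M. Kopp, C. Skordis, D. B. Thomas, Phys. Rev. D \textbf{104} (2021) 043520, arXiv:2004.09572.
\bibitem{Li} T.-N. Li et al., arXiv:2506.09819.
\bibitem{WangYao} J.-C. Wang, Y.-H. Yao, arXiv:2609.16068.
\bibitem{Ajith} A. Ajith, U. Kumar, arXiv:2607.18234.
\bibitem{Picon} C. Armendariz-Picon, J. T. Neelakanta, JCAP \textbf{03} (2014) 049.
\bibitem{Lin} W. Lin et al., arXiv:2305.08943.
\bibitem{Dutta} K. Dutta, D. Ghosh, A. Khan, arXiv:2610.21817.
\bibitem{Linares} F. X. Linares Cede\~no, U. Nucamendi, O. Sarbach, arXiv:2602.06985.
\bibitem{XuYangZhang} Z. Xu, Z. Yang, J. Zhang, arXiv:2611.39525.
\bibitem{KumarXu} S. Kumar, L. Xu, Phys. Lett. B \textbf{737} (2014) 244, arXiv:1207.5582.
\bibitem{KNY} S. Kumar, R. C. Nunes, S. K. Yadav, Mon. Not. R. Astron. Soc. \textbf{490} (2019) 1406.
\bibitem{Kunz} M. Kunz, Phys. Rev. D \textbf{80} (2009) 123001.
\bibitem{Taub} A. H. Taub, Phys. Rev. \textbf{74} (1948) 328.
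\bibitem{Steigman} G. Steigman, D. N. Schramm, J. E. Gunn, Phys. Lett. B \textbf{66} (1977) 202.
\bibitem{Yeh} T.-H. Yeh et al., arXiv:2601.22239.
\bibitem{Goldstein} S. Goldstein, J. C. Hill, arXiv:2603.13226.
\end{thebibliography}

\end{document}
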